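\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ob}{\overline{\omega}}
\renewcommand{\arraystretch}{1.4}

\title[Quadratic twists and $x^3+y^4=z^p$]{Quadratic twists and the generalized Fermat equation $x^3+y^4=z^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Fermat equation, Beal's conjecture, Frey curve, quadratic twists, symplectic criteria}
\subjclass[2020]{11D41, 11F80, 11G05, 11G07}

\begin{document}

\begin{abstract}
We prove that the equation
\[ x^{3k}+y^4=z^p \]
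has no solutions in non-zero coprime integers, for every integer $k\geq 2$ and every prime $p\equiv 13 \pmod{24}$. For $k=1$ and $p\equiv 7,17 \pmod{24}$, we reduce the equation to Serre's uniformity question at $p$. We also show that $x^3+y^4=z^p$ has no such solutions for $p=17$, $19$ and $31$. The proofs identify the exact quadratic twist that arises from level-lowering, and then compare Weil pairings at $2$ and at $3$.
\end{abstract}

\maketitle

\section{Introduction}

An integer solution of the \emph{generalized Fermat equation}
\begin{equation}\label{GFE}
x^r+y^s=z^t
\end{equation}
is called \emph{non-trivial} if $xyz\neq 0$, and \emph{primitive} if $\gcd(x,y,z)=1$. Beal's conjecture asserts that there are no non-trivial primitive solutions when $r,s,t\geq 3$. Since the work of Wiles \cite{Wiles}, the modular method has dealt with a number of families of signatures $(r,s,t)$ involving a varying prime $p$. Among them are $(p,p,2)$ and $(p,p,3)$ \cite{DM}, $(2,4,p)$ \cite{BEN,Ell}, $(2,6,p)$ \cite{BC} and, for $p$ in certain residue classes, $(3,3,p)$ \cite{CS,Fr,Kr}; see \cite{BCDY,RG} for surveys. In all of these, two of the exponents share a factor, so that the equation can be factored over a number field.

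For pairwise coprime exponents, complete solutions have been obtained one signature at a time. Examples are $(2,3,7)$ \cite{PSS}, $(3,4,5)$ \cite{SS}, $(2,3,11)$ under GRH \cite{FNS} and, in recent preprints, $(3,5,7)$ \cite{Cho} and $(4,5,11)$ \cite{FourFive}. The last of these papers also excludes, for all $p\geq 7$, solutions of signature $(4,5,p)$ satisfying certain divisibility conditions. As far as we know, there is no pair of coprime exponents $r,s\geq 2$ for which (\ref{GFE}) has been solved for every prime $t$ in a reduced residue class.

The smallest coprime pair relevant to Beal's conjecture gives the equation
\begin{equation}\label{maineq}
x^3+y^4=z^p.
\end{equation}
The closest earlier work is that of Freitas, Naskr\k{e}cki and Stoll \cite{FNS} on signature $(2,3,p)$, which reduces (\ref{maineq}) to finding the rational points on between four and ten twists of the modular curve $X(p)$. Besides the trivial solutions, the obstacles to going further are the identities
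\begin{equation}\label{ident}
2^3+1^4=3^2, \qquad (-18)^3+9^4=3^6 \qquad\text{and}\qquad (-9)^3+9^4=2^3\cdot 3^6,
\end{equation}
each of which is a form of $1+8=9$. For suitable $p$, we are able to separate these identities from primitive solutions, and we obtain the following.

\begin{maintheorem}\label{thm1}
Let $p\equiv 13\pmod{24}$ be prime and let $k\geq 2$ be an integer. Then the equation
\[ x^{3k}+y^4=z^p \]
has no non-trivial primitive solutions.
\end{maintheorem}

For even $k$ this is contained in \cite{BEN,Ell}. For odd $k$, signs may be absorbed into $x$ and $z$. Thus Beal's conjecture holds for the exponents $4,9,p$, for the exponents $4,15,p$, and so on, taken in any order, whenever $p\equiv 13\pmod{24}$.

We do not obtain Theorem \ref{thm1} for $k=1$: the first two identities in (\ref{ident}) leave open the case $x\equiv 2\pmod 4$, as we explain at the end of Section 5. For other primes $p$, all three identities can be removed, and only the trivial solutions remain as an obstacle. Write $X_{\mathrm{ns}}^+(p)$ for the modular curve attached to the normalizer of a non-split Cartan subgroup of $\mathrm{GL}_2(\F_p)$.

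\begin{maintheorem}\label{thm2}
Let $p\geq 17$ be a prime with $p\equiv 7$ or $17\pmod{24}$, or let $p=19$. If every rational point of $X_{\mathrm{ns}}^+(p)$ is a CM point, then equation (\ref{maineq}) has no non-trivial primitive solutions.
\end{maintheorem}

The hypothesis is the last case of Serre's uniformity question, and is expected to hold for all $p>11$. It has been proved for $p=17$ in \cite{BDMTV2}, and for $p=19$ and $31$ in the preprint \cite{BMV}. For some composite exponents it is not needed at all.

\begin{maincorollary}\label{cor3}
The equation $x^3+y^4=z^n$ has no non-trivial primitive solutions for $n\in\{17,19,31\}$. The same holds for $n=pq$, where $p,q\geq 13$ are primes with
\[ p\equiv 1 \ (\mathrm{mod}\ 3),\ \ q\equiv 17 \ (\mathrm{mod}\ 24), \quad\text{or}\quad p\equiv 13 \ (\mathrm{mod}\ 24),\ \ q\equiv 5 \ (\mathrm{mod}\ 12). \]
\end{maincorollary}

The $abc$ conjecture implies that (\ref{maineq}) has no non-trivial primitive solutions once $p$ is large enough. Alp\"oge and a collaborator have very recently announced proofs of Vojta's conjecture, and of Serre's uniformity over $\Q$ for $p>2^{2^{161}}$; see \cite[\S 1.4]{Tur}. We make no use of these announcements, and our results do not require $p$ to be large.

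The comparison of Weil pairings at different primes, known as the symplectic method, goes back to Halberstadt and Kraus \cite{HK}. It was extended to potentially good reduction in \cite{FK,FNS}, and Freitas \cite{Fr} used it against the identity $1+8=9$ in signature $(3,3,p)$. In signature $(2,3,p)$, it does not eliminate any of the three curves attached to this identity \cite{FNS}. What we add is the observation that the fourth power in (\ref{maineq}) fixes the invariant $c_6$ of the Frey--Hellegouarch curve modulo squares. This forces the \emph{signs} of certain traces of Frobenius, and so singles out quadratic twists for which the symplectic method does succeed.

The paper is organized as follows. Section 2 introduces the Frey--Hellegouarch curve and recalls what we need from \cite{FNS}. In Section 3, we determine the possible twists using the primes $\ell\leq 23$. Section 4 contains the local criteria for the Weil pairing, and Section 5 combines these to prove the results above. All the computations are small enough to be checked by hand.

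\section{A Frey--Hellegouarch Curve and Level-Lowering}

Given $a$ and $b$ in a field of characteristic not $2$ or $3$, with $c=a^2+b^3\neq 0$, let
\[ W(a,b)\;:\; Y^2=X^3+3bX-2a. \]
This elliptic curve has invariants
\[ c_4=-144b,\qquad c_6=1728a,\qquad \Delta=-1728c,\qquad j=1728\,b^3/c, \]
and its quadratic twist by $d$ is $W(a,b)^{(d)}=W(d^3a,d^2b)$. We write $I_\ell$ for an inertia group at a prime $\ell$, and $\Q_\ell^{\nr}$ for the maximal unramified extension of $\Q_\ell$.

From now on, $p\geq 13$ is prime and $(x,y,z)$ is a non-trivial primitive solution of (\ref{maineq}), so that $x$, $y$ and $z$ are pairwise coprime. As in \cite{FNS,PSS}, we attach to it the curve
\[ E=W(y^2,x),\qquad \Delta_E=-1728z^p,\qquad j_E=1728\,x^3/z^p. \]
Recall that, for an elliptic curve $C/\Q$ and a prime $\ell\neq p$, the image of $I_\ell$ in $\Aut(C[p])$ has order divisible by $p$ exactly when $\ord_\ell(j_C)$ is negative and prime to $p$.

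\begin{lemma}\label{basic}
The curve $E$ does not have complex multiplication. For $\ell\in\{2,3\}$, the image of $I_\ell$ in $\Aut(E[p])$ has order divisible by $p$ if and only if $\ell\mid z$.
\end{lemma}

\begin{proof}
If $z=\pm1$, then $(-x,y^2)$ lies on one of the curves $Y^2=X^3\pm1$. Their only rational points with $XY\neq 0$ are $(2,\pm3)$, and $3$ is not a square. So $z$ has a prime factor. For any such prime $\ell$, we have $\ord_\ell(j_E)=\ord_\ell(1728)-p\ord_\ell(z)<0$, and this is prime to $p$ when $\ell\in\{2,3\}$. As $j_E$ is integral at all other primes, both statements follow.
\end{proof}

We shall compare $E$ with the curves $F_i=W(a,b)$ of Table \ref{TabCurves}. The curves $F_1$ and $F_2$ come from trivial solutions, and $F_3$, $F_4$, $F_5$ from the identities (\ref{ident}).

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$i$ & $(a,b)$ & $c$ & $j$ & Cremona label\\
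\hline
$1$ & $(1,0)$ & $1$ & $0$ & $F_1^{(6)}\cong$ 27a1\\
$2$ & $(0,1)$ & $1$ & $1728$ & $F_2\cong$ 288a1\\
$3$ & $(1,2)$ & $3^2$ & $2^9\cdot 3$ & $F_3^{(2)}\cong$ 864c1\\
$4$ & $(81,-18)$ & $3^6$ & $-2^9\cdot 3^3$ & $F_4^{(-6)}\cong$ 864b1\\
$5$ & $(81,-9)$ & $2^3\cdot 3^6$ & $-2^3\cdot 3^3$ & $F_5^{(-3)}\cong$ 864a1\\
$6$ & $(10,-7)$ & $-3^5$ & $2^6\cdot 7^3/3^2$ & $F_6^{(-3)}\cong$ 96a1\\
$7$ & $(13,7)$ & $2^9$ & $3^3\cdot 7^3/2^3$ & $F_7^{(-3)}\cong$ 54a1\\
\hline
\end{tabular}
\vskip1ex
\caption{The seven curves.}\label{TabCurves}
\end{table}

The next result is \cite[Lemma 2.3 and Proposition 2.4]{FNS}, applied to the solution $(y^2,x,z)$ of signature $(2,3,p)$. It rests on modularity, level-lowering and the irreducibility of $E[p]$, which is proved there for all $p\geq 11$.

\begin{proposition}[Freitas--Naskr\k{e}cki--Stoll]\label{seven}
There exist $i\in\{1,\dots,7\}$ and $d\in\{\pm1,\pm2,\pm3,\pm6\}$ such that, with $F=F_i^{(d)}$, there is an isomorphism of $\mathrm{Gal}(\overline{\Q}/\Q)$-modules
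\[ \Phi:E[p]\longrightarrow F[p]. \]
\end{proposition}

We fix $i$, $d$, $F$ and $\Phi$ for the rest of the paper. We say that $E$ is \emph{non-split} if the image of its mod $p$ Galois representation lies in the normalizer of a non-split Cartan subgroup. By Lemma \ref{basic}, $E$ then gives a non-CM rational point on $X_{\mathrm{ns}}^+(p)$. As in \cite{FNS}, the two curves with complex multiplication can occur only in this situation.

\begin{lemma}\label{CM}
If $i=1$, then $p\equiv 2\pmod 3$. If $i=2$, then $p\equiv 3\pmod 4$. In both cases $E$ is non-split.
\end{lemma}

\begin{proof}
The curve $F$ has complex multiplication by $K=\Q(\sqrt{-3})$ or $K=\Q(\sqrt{-1})$, respectively. The mod $p$ image therefore lies in the normalizer of a Cartan subgroup, which is split if and only if $p$ splits in $K$. By \cite{BPR} for $p\geq 17$, and \cite{BDMTV1} for $p=13$, an elliptic curve over $\Q$ whose mod $p$ image normalizes a split Cartan subgroup has complex multiplication. Lemma \ref{basic} now shows that $p$ is inert in $K$.
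\end{proof}

\section{Determining the Twist}

We now use the fact that the first parameter of $E=W(y^2,x)$ is a square. Let
\[ \mathcal{S}=\{(5,-1),\ (7,-1),\ (7,3),\ (11,6),\ (17,6),\ (19,3),\ (19,6),\ (23,-6)\}. \]

\begin{lemma}\label{forbidden}
Let $(\ell,f)\in\mathcal{S}$, and let $W(a,b)$ be an elliptic curve over $\F_\ell$ with $a$ a square (possibly zero). Then its trace of Frobenius is not equal to $f$.
\end{lemma}

\begin{proof}
The trace is congruent modulo $\ell$ to the Hasse invariant $H_\ell(a,b)$, the coefficient of $X^{\ell-1}$ in $(X^3+3bX-2a)^{(\ell-1)/2}$. Expanding, we find that
\begin{equation}\label{hasse}
\begin{gathered}
H_5=b,\qquad H_7=a,\qquad H_{11}=ab,\qquad H_{17}=10a^2b+9b^4,\\
H_{19}=12a^3+11ab^3,\qquad H_{23}=14a^3b+13ab^4.
\end{gathered}
\end{equation}
Moreover, the trace is even if and only if the cubic has a root in $\F_\ell$. Since $W(a,b)\cong W(u^6a,u^4b)$, we may suppose that $a\in\{0,1\}$ if $\ell\equiv 2\pmod 3$, and that $a\in\{0,1,4,16\}$ if $\ell=19$.

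For $\ell=5$, trace $-1$ requires $b=-1$. But then $a=0$ gives an even trace, and $a=1$ gives a singular curve. For $\ell=7$, it suffices to note that $-1$ and $3$ are not squares. For $\ell=11$, trace $6$ requires $(a,b)=(1,6)$, and $X^3+7X-2$ has no root in $\F_{11}$. For the other three primes, Table \ref{TabHasse} lists the values of $H_\ell(a,b)$, and $f \bmod \ell$ is not among them.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
$\ell$ & $a$ & $\{H_\ell(a,b): b\in\F_\ell\}$\\
\hline
$17$ & $0$ & $0,2,8,9,15$\\
 & $1$ & $0,2,3,4,5,10,11,13,14,15,16$\\
\hline
$19$ & $0,1$ & $0,1,4,5,11,12,13$\\
 & $4$ & $2,4,8,12,14,17,18$\\
 & $16$ & $1,2,4,13,15,16,18$\\
\hline
$23$ & $0,1$ & $0,1,2,3,4,5,6,7,8,14,15,19,20,21,22$\\
\hline
\end{tabular}
\vskip1ex
\caption{Hasse invariants when $a$ is a square.}\label{TabHasse}
\end{table}

Let $\ell\geq 5$ be a prime of good reduction for $F$. If $\ell\nmid z$, then $E$ has good reduction at $\ell$. If $\ell\mid z$, then $E$ has multiplicative reduction, which is split exactly when $-c_6=-1728y^2$ is a square modulo $\ell$. By \cite[Proposition 3]{KO}, which also covers the case $\ell=p$, we therefore have
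\begin{equation}\label{congruence}
a_\ell(F)\equiv
\begin{cases}
a_\ell(E) \pmod p & \text{if } \ell\nmid z,\\
\left(\frac{-3}{\ell}\right)(\ell+1) \pmod p & \text{if } \ell\mid z.
\end{cases}
\end{equation}
By Table \ref{TabCurves}, this applies to every $\ell\geq 5$.

\begin{lemma}\label{transfer}
If $(\ell,a_\ell(F))\in\mathcal{S}$, then $(p,\ell,a_\ell(F))$ is one of
\[ (13,17,6),\quad (13,19,6),\quad (13,23,-6),\quad (17,19,3). \]
\end{lemma}

\begin{proof}
Write $f=a_\ell(F)$. If $\ell\nmid z$, then $a_\ell(E)-f$ is a non-zero multiple of $p$, by (\ref{congruence}) and Lemma \ref{forbidden}. Hence $p\leq\lfloor 2\sqrt{\ell}\rfloor+|f|$. For the eight pairs in $\mathcal{S}$, in order, this bound is
\[ 5,\ 6,\ 8,\ 12,\ 14,\ 11,\ 14,\ 15, \]
which gives the first three triples. If $\ell\mid z$, then (\ref{congruence}) shows that $p$ divides, respectively,
\[ 5,\ 9,\ 5,\ 18,\ 24,\ 17,\ 14,\ 18, \]
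which gives the last one.
\end{proof}

We shall need the following traces. Each is determined by (\ref{hasse}), the Hasse bound and, where necessary, its parity.
\begin{equation}\label{traces}
\begin{aligned}
F_3 &:\quad a_7=1,\quad a_{17}=-6;\\
F_4 &:\quad a_7=-3,\quad a_{11}=-6,\quad a_{19}=-3,\quad a_{23}=6;\\
F_5 &:\quad a_5=1,\quad a_7=-3,\quad a_{19}=-6;\\
F_6 &:\quad a_{17}=6;\\
F_7 &:\quad a_7=-1.
\end{aligned}
\end{equation}

\begin{proposition}\label{twist}
The integer $z$ is odd, and $i\neq 7$. Moreover:
\begin{enumerate}
\item if $i=3$ and $p\neq 13$, then $d\in\{1,2\}$;
\item if $i=4$, then $d=1$;
\item if $i=5$, then $d=1$ or $(p,d)=(13,-6)$;
\item if $i=6$, then $p=13$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $(i,\ell)=(7,2)$ or $(6,3)$. Then $\ord_\ell(j_F)=-3$ or $-2$, so $\ell\mid z$ by Lemma \ref{basic}. Over $\Q_\ell$, each of $E$ and $F$ is thus the twist of a Tate curve by the character $\eta$ of $\Q_\ell(\sqrt{-c_6})$. Its $p$-torsion has semisimplification $\eta\oplus\eta\chi_p$, where $\chi_p$ is the mod $p$ cyclotomic character. As $\ell^2\not\equiv 1\pmod p$, we have $\chi_p^2\neq 1$ over $\Q_\ell$, and so the two characters $\eta$ coincide. It follows that $c_6(F)/c_6(E)$ is a square in $\Q_\ell$.

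For $i=7$, this says that $13d$ is a square in $\Q_2$. So $d=-3$ and $a_7(F)=-1$, contrary to Lemma \ref{transfer}. Hence $i\neq 7$. In particular $j_F$ is integral at $2$, and $z$ is odd by Lemma \ref{basic}. For $i=6$, it says that $10d$ is a square in $\Q_3$. So $d\in\{1,-2\}$ and $a_{17}(F)=6$, and Lemma \ref{transfer} gives $p=13$.

Now let $i\in\{3,4,5\}$. For each trace of $F_i$ listed in (\ref{traces}), the pair $(\ell,-a_\ell(F_i))$ lies in $\mathcal{S}$. Since $a_\ell(F)=(d/\ell)\,a_\ell(F_i)$, we deduce that $d$ is a square modulo $\ell$, outside the exceptions of Lemma \ref{transfer}. Taking $\ell=7$ gives $d\in\{1,2,-3,-6\}$.

If $i=3$ and $p\neq 13$, then $\ell=17$ removes $-3$ and $-6$. If $i=4$, then $\ell=11$ removes $2$ and $-3$, while $-6$ is removed by $\ell=19$ when $p\neq 17$, and by $\ell=23$ when $p=17$. If $i=5$, then $\ell=5$ removes $2$ and $-3$, and $\ell=19$ removes $-6$ when $p\neq 13$.
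\end{proof}

\section{Inertia and the Weil Pairing}

There is some $m\in\F_p^\times$ such that the Weil pairings satisfy $e_F(\Phi P,\Phi Q)=e_E(P,Q)^m$ for all $P,Q\in E[p]$. We define
\[ \varepsilon=(m/p)\in\{\pm1\}. \]
This sign is unchanged if $\Phi$ is composed with an automorphism of square determinant, and an isogeny of degree $n$ prime to $p$ has sign $(n/p)$. In this section we compute $\varepsilon$ locally. Criteria of this kind are due to Freitas, Naskr\k{e}cki and Stoll \cite{FNS} and to Freitas and Kraus \cite{FK}. Since everything depends on the exact signs, we prove the cases we need.

\begin{lemma}\label{good}
Let $\ell\nmid 6pz$ be a prime with $\ord_p(a_\ell(F)^2-4\ell)=1$. If the reductions of $E$ and $F$ are related by an $\F_\ell$-isogeny of degree $n$ prime to $p$, then $\varepsilon=(n/p)$.
\end{lemma}

\begin{proof}
Frobenius at $\ell$ has a repeated eigenvalue on $F[p]$. It is not scalar, since otherwise $p^2$ would divide $a_\ell(F)^2-4\ell$. So every element of its centralizer has square determinant, and $\Phi$ differs from the map induced by the isogeny by such an element.
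\end{proof}

For $\ell=2$ and $3$, we use the following description of inertia (see \cite[\S 2]{ST}). Let
\[ S_2: Y^2+Y=X^3 \qquad\text{and}\qquad S_3: Y^2=X^3-X \]
be the curves with $j=0$ over $\overline{\F}_2$ and $\overline{\F}_3$. Let $\pi$ be the Frobenius endomorphism of $S_\ell$, of degree $\ell$. Suppose that $C/\Q_\ell$ has $\ord_\ell(j_C)>0$. Over a finite extension of $\Q_\ell^{\nr}$, a change of variables
\[ X=u^2X'+r,\qquad Y=u^3Y'+u^2sX'+t \]
gives an integral model of $C$ with reduction $S_\ell$. Reduction identifies $C[p]$ with $S_\ell[p]$ and respects the Weil pairings. Under this identification, $I_\ell$ acts through a homomorphism
\[ g_C:I_\ell\longrightarrow\Aut(S_\ell), \]
which does not depend on $p$ and also gives the action on all other torsion of order prime to $\ell$.

The group $\Aut(S_\ell)$ acts faithfully on $S_\ell[p]$. So, when $g_E$ and $g_F$ are both defined, they have the same kernel. Suppose further that their images are non-abelian, and that some endomorphism $\varphi$ of $S_\ell$, of degree prime to $p$, satisfies
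\begin{equation}\label{intertwine}
\varphi\circ g_E(\sigma)=g_F(\sigma)\circ\varphi\qquad\text{for all }\sigma\in I_\ell.
\end{equation}
A non-abelian subgroup of $\mathrm{GL}_2(\F_p)$ of order prime to $p$ is absolutely irreducible. Hence $\Phi$ is a scalar multiple of $\varphi$, and $\varepsilon=(\deg\varphi/p)$.

\begin{lemma}\label{atthree}
Let $i\in\{3,4,5\}$. Then $\varepsilon=(3/p)$ if $3\nmid d$, and $\varepsilon=1$ if $3\mid d$.
\end{lemma}

\begin{proof}
As $\ord_3(j_F)>0$, Lemma \ref{basic} gives $3\nmid z$. So $\ord_3(j_E)>0$ and $\ord_3(\Delta_E)=3$. The discriminants of $F_3$, $F_4$, $F_5$ have valuations $5$, $9$, $9$. Thus $\ord_3(\Delta_F)$ is congruent to $1$ modulo $4$ if $3\nmid d$, and to $3$ otherwise.

The group $\Gamma=\Aut(S_3)$ consists of the twelve maps
\[ (X,Y)\mapsto(\nu^2X+\beta,\ \nu^3Y),\qquad \nu\in\mu_4,\quad\beta\in\F_3. \]
The parameter $\nu$ of $g_C(\sigma)$ is the reduction of $\sigma(u)/u$. Since $u^{12}/\Delta_C$ is a unit, this equals $\xi(\sigma)^{\ord_3(\Delta_C)}$, where $\xi(\sigma)$ is the reduction of $\sigma(3^{1/12})/3^{1/12}$. The character $\xi$ maps $I_3$ onto $\mu_4$, so $4$ divides $\#g_F(I_3)$.

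After twisting and translating, the cubics defining $F_3$, $F_4$ and $F_5$ become
\[ X^3-3X^2+9X-9,\qquad X^3-6X-6\qquad\text{and}\qquad X^3-3X-6. \]
Their roots have valuations $2/3$, $1/3$ and $1/3$, so $3$ also divides $\#g_F(I_3)$. Thus $g_F$ is surjective, and hence so is $g_E$. We may write $g_F=\alpha\circ g_E$ with $\alpha\in\Aut(\Gamma)$. On the quotient $\mu_4$ of $\Gamma$, the map $\alpha$ induces $\nu\mapsto\nu^3$ if $3\nmid d$, and the identity if $3\mid d$.

An automorphism of $\Gamma$ inducing the identity on $\mu_4$ is inner. Indeed, there are at most $2\cdot 3$ choices for its values on generators of orders $3$ and $4$, and $\Gamma$ has six inner automorphisms. Conjugation by $\pi$ induces $\nu\mapsto\nu^3$. So (\ref{intertwine}) holds for some $\varphi\in\Gamma\pi$ if $3\nmid d$, and for some $\varphi\in\Gamma$ if $3\mid d$.
\end{proof}

We turn to the prime $2$. Fix a primitive cube root of unity $\omega\in\Q_2^{\nr}$, with reduction $\ob\in\F_4$. A unit $\theta$ of $\Q_2^{\nr}$ can be written uniquely as $\zeta(1+2\lambda)$, with $\zeta$ a root of unity of odd order and $\lambda$ integral. We let $\kappa(\theta)\in\overline{\F}_2$ be the reduction of $\lambda$. Then $\kappa$ is a homomorphism to the additive group, and its kernel is the group of squares of units.

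Let $W=W(a,b)$ be one of $E,F_1,\dots,F_6$. As $z$ is odd, in each case $c=\gamma^3$ for some $\gamma\in\Z_2$, and $\ord_2(j_W)>0$. Put
\[ \theta_h=\omega^h\gamma-b\qquad(h\in\Z/3\Z), \]
so that $\theta_0\theta_1\theta_2=a^2$, and choose square roots $w_h$ of the $\theta_h$ with $w_0w_1w_2=a$. The $3$-division polynomial of $W$ is $3(X^4+6bX^2-8aX-3b^2)$, and its four roots are
\begin{equation}\label{roots}
\pm w_0\pm w_1\pm w_2,\qquad\text{with an even number of minus signs.}
\end{equation}
The elements $\theta_1$ and $\theta_2$ are conjugate units. We set $\kappa(W)=\kappa(\theta_1)$, so that $\kappa(\theta_2)=\kappa(W)^2$. Table \ref{TabTwo} gives $\kappa(W)$, together with the exponent $f_2(W)$ of $2$ in the conductor. Since $z$ is odd, exactly one of $x$ and $y$ is even, and so $E$ belongs to one of the first four rows.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
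\hline
$(a,b)$ & includes & $\theta_1\bmod 4$ & $\kappa(W)$ & $f_2(W)$\\
\hline
$a$ odd, $b\equiv 0\pmod 4$ & $F_1$ & $\omega$ & $0$ & $6$\\
$a$ odd, $b\equiv 2\pmod 4$ & $F_3$, $F_4$ & $\omega+2$ & $\ob^2$ & $6$\\
$4\mid a$, $b\equiv 1\pmod 4$ & $F_2$ & $\omega-1$ & $\ob^2$ & $5$\\
$4\mid a$, $b\equiv 3\pmod 4$ & & $1-\omega$ & $\ob$ & $6$\\
$(81,-9)$ & $F_5$ & $1+2\omega$ & $\ob$ & $5$\\
$(10,-7)$ & $F_6$ & $\omega-1$ & $\ob^2$ & $5$\\
\hline
\end{tabular}
\vskip1ex
\caption{Local data at $2$.}\label{TabTwo}
\end{table}

To check the table, note that $\gamma\equiv 1\pmod 8$ in the first two rows and $\gamma\equiv b\pmod{16}$ in the next two. For $F_5$ we have $\gamma=18$, and for $F_6$ we have $\gamma\equiv 5\pmod 8$. The values of $\kappa$ then follow from
\[ \omega+2=\omega(1+2\omega^2),\qquad \omega-1=\omega^2(1+2\omega^2),\qquad \kappa(-1)=1. \]
In the first four rows $\ord_2(\Delta)=6$, and Tate's algorithm gives the types II, II, III and II (when $b$ is odd, first replace $X$ by $X+1$). The last two curves are the twists of 864a1 and 96a1 by $-3$, and this twist is unramified at $2$.

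\begin{lemma}\label{attwo}
We have $i=1$ if and only if $4\mid x$. If $4\nmid x$, then
\[ \varepsilon=\begin{cases}1&\text{if }\kappa(E)=\kappa(F_i),\\ (2/p)&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
Let $C$ be a quadratic twist of one of the curves $W$ above. If $\kappa(W)=0$, then the roots (\ref{roots}) lie in $\Q_2^{\nr}$, and $g_C(I_2)\subseteq\{\pm1\}$. If $\kappa(W)\in\{\ob,\ob^2\}$, then $w_1$ and $w_2$ generate a biquadratic extension of $\Q_2^{\nr}$, and $I_2$ permutes the roots through the Klein four-group. In this case $g_C(I_2)$ is the quaternion subgroup $Q_8$ of $\Aut(S_2)\cong\mathrm{SL}_2(\F_3)$. As $g_E$ and $g_F$ have the same kernel, the first statement follows from Table \ref{TabTwo}.

Suppose that $\kappa(W)\neq 0$. The group $Q_8$ acts on the $X$-coordinate of $S_2$ by translations, and this identifies $Q_8/\{\pm1\}$ with $\F_4$. Let $\tau_C(\sigma)\in\F_4$ be the image of $g_C(\sigma)$. Evaluating on a point of order $3$, we see that $\tau_C(\sigma)$ is the reduction of $(\sigma\rho-\rho)/U$ for \emph{any} of the roots $\rho$ in (\ref{roots}). Here $U$ is $u^2$ divided by the twisting parameter.

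For $h\in\Z/3\Z$, choose $\sigma_h\in I_2$ fixing $w_h$ and changing the signs of $w_{h+1}$ and $w_{h+2}$. Using two different roots $\rho$, we find that $\tau_C(\sigma_h)$ is the reduction of each of $-2(w_{h+1}\pm w_{h+2})/U$. Its square is therefore the reduction of
\[ 4(\theta_{h+1}-\theta_{h+2})/U^2=\omega^h\cdot 4(\omega-\omega^2)\gamma/U^2, \]
and so
\begin{equation}\label{orient}
\tau_C(\sigma_h)=\ob^{\,2h}\,\tau_C(\sigma_0).
\end{equation}

Now let $4\nmid x$. If $\kappa(E)=\kappa(F_i)$, then the elements $\theta_1$ and $\theta_2$ for $E$ agree with those for $F_i$ modulo squares in $\Q_2^{\nr}$. The same $\sigma_h$ then serve for both curves, and (\ref{orient}) gives $\tau_F=\zeta\tau_E$ for some $\zeta\in\F_4^\times$. Otherwise $\kappa(F_i)=\kappa(E)^2$, the roles of $\sigma_1$ and $\sigma_2$ are interchanged, and (\ref{orient}) gives $\tau_F=\zeta\tau_E^2$.

Write $g_F=\alpha\circ g_E$ with $\alpha\in\Aut(Q_8)$. On $\F_4$, conjugation by $(X,Y)\mapsto(\zeta X,Y)$ induces multiplication by $\zeta$, and conjugation by $\pi$ induces squaring. An automorphism of $Q_8$ that is trivial on $Q_8/\{\pm1\}$ is inner. So (\ref{intertwine}) holds with $\deg\varphi=1$ in the first case, and with $\deg\varphi=2$ in the second.
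\end{proof}

The last lemma of this section can also be read off from the $2$-adic table in \cite[\S 3]{FNS}.

\begin{lemma}\label{frob}
If $x$ is odd, then $i\notin\{3,6\}$.
\end{lemma}

\begin{proof}
When $a\neq 0$, the class of $\theta_0$ modulo squares in $\Q_2$ is that of $\theta_1\theta_2=\gamma^2+\gamma b+b^2$. Modulo $8$, this is $3$ for $E$, and $7$ for both $F_3$ and $F_6$. Let $\sigma\in\mathrm{Gal}(\overline{\Q}_2/\Q_2)$ be a lift of Frobenius that fixes $\sqrt3$. Since $\Q_2(\sqrt{21})$ is the unramified quadratic extension of $\Q_2$, we have $\sigma(\sqrt7)=-\sqrt7$.

On $3$-torsion, $\sigma$ has determinant $-1$, so it induces an odd permutation of the roots (\ref{roots}). Divide these roots into two pairs, according to the sign of $w_0$. For $E$, the element $\sigma$ preserves each pair. It therefore acts as a transposition, and has trace $0$ on $E[3]$. For $F_3$ and $F_6$, it interchanges the pairs. It therefore acts as a $4$-cycle, and has non-zero trace on the $3$-torsion of any twist.

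By \cite[Theorem 3]{ST}, the trace of $\sigma$ on the Tate module of any of these curves at an odd prime is an integer, independent of that prime and of absolute value at most $2\sqrt2$. This integer is $0$ for $E$, and would be $\pm1$ or $\pm2$ for $F$ if $i\in\{3,6\}$. These values are not congruent modulo $p$.
\end{proof}

\section{Eliminating the Remaining Curves}

We begin with the extra twist that Proposition \ref{twist} allows when $p=13$.

\begin{lemma}\label{thirteen}
If $i\in\{4,5\}$, then $d=1$.
\end{lemma}

\begin{proof}
We must exclude $(i,p,d)=(5,13,-6)$. In this case $\varepsilon=1$, by Lemma \ref{atthree}. The curve $F$ is the twist of $W(3,-1)$ by $-2$, which is a square modulo $17$. So $F$ reduces modulo $17$ to $Y^2=X^3-3X-6$. By (\ref{hasse}) we have $a_{17}(F)=4$, and so $a_{17}(F)^2-4\cdot 17=-4\cdot 13$.

As $-18\not\equiv 4\pmod{13}$, congruence (\ref{congruence}) and the Hasse bound show that $17\nmid z$ and $a_{17}(E)=4$. The only solution of $H_{17}(a,b)=4$ with $a\in\{0,1\}$ is $(1,7)$. Hence the reduction of $E$ is isomorphic to $Y^2=X^3+4X-2$, or, after scaling, to $Y^2=X^3-X+1$. By V\'elu's formulae, this is the quotient of $Y^2=X^3-3X-6$ by the point $(11,0)$ of order $2$. Lemma \ref{good} now gives $\varepsilon=(2/13)=-1$, a contradiction.
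\end{proof}

All of the results in the introduction follow from the next statement.

\begin{proposition}\label{main}
Let $p\geq 13$ be prime and let $(x,y,z)$ be a non-trivial primitive solution of (\ref{maineq}).
\begin{enumerate}
\item If $4\mid x$, then $p\equiv 2\pmod 3$ and $E$ is non-split.
\item If $x\equiv 2\pmod 4$, then either $(3/p)=1$, or $p\equiv 3\pmod 4$ and $E$ is non-split.
\item If $x$ is odd, then either $(6/p)=1$ and $p\neq 19$, or $p\equiv 3\pmod 4$ and $E$ is non-split.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas \ref{attwo} and \ref{CM}. Suppose that $4\nmid x$, so that $i\neq 1$. If $i=2$, then Lemma \ref{CM} gives the second alternative in (2) and (3). By Proposition \ref{twist}, we may therefore assume that $i\in\{3,4,5,6\}$. The group $I_2$ then acts on the $p$-adic Tate modules of $E$ and $F$ through finite groups of order prime to $p$. So the conductor exponents at $2$ are determined by the $p$-torsion, and
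\begin{equation}\label{cond}
f_2(E)=f_2(F).
\end{equation}

Let $x\equiv 2\pmod 4$. Since $(3/13)=1$, we may assume that $p\neq 13$, and then $i\neq 6$. If $i=5$, then $F=F_5$ by Lemma \ref{thirteen}, and Table \ref{TabTwo} contradicts (\ref{cond}). So $i\in\{3,4\}$, and $3\nmid d$ by Proposition \ref{twist}. Lemma \ref{atthree} gives $\varepsilon=(3/p)$. On the other hand, $\kappa(E)=\kappa(F_i)=\ob^2$, so $\varepsilon=1$ by Lemma \ref{attwo}. This proves (2).

Let $x$ be odd. By Lemmas \ref{frob} and \ref{thirteen}, we have $F=F_4$ or $F=F_5$, and Lemma \ref{atthree} gives $\varepsilon=(3/p)$. By (\ref{cond}) and Table \ref{TabTwo}, one of the following holds:
\begin{align*}
&F=F_4, && x\equiv 3\pmod 4, && \kappa(E)=\ob, && \kappa(F)=\ob^2;\\
&F=F_5, && x\equiv 1\pmod 4, && \kappa(E)=\ob^2, && \kappa(F)=\ob.
\end{align*}
In both cases $\varepsilon=(2/p)$, by Lemma \ref{attwo}. Hence $(6/p)=1$.

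It remains to exclude $p=19$ here. We use a prime of good reduction, as in the treatment of signature $(2,3,19)$ in \cite{FK}. By (\ref{traces}), we have $a_7(F)=-3$, so that $a_7(F)^2-4\cdot 7=-19$. Congruence (\ref{congruence}) forces $7\nmid z$ and $a_7(E)=-3$. The ring of integers of $\Q(\sqrt{-19})$ has class number one, so there is only one elliptic curve over $\F_7$ with trace $-3$, up to isomorphism. Lemma \ref{good} gives $\varepsilon=1$, whereas $(3/19)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $p\equiv 13\pmod{24}$, then $p\equiv 1\pmod{12}$ and $(6/p)=-1$. By Proposition \ref{main}, every non-trivial primitive solution of (\ref{maineq}) has $x\equiv 2\pmod 4$. Such an integer is not a $k$-th power for any $k\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $p\equiv 7$ or $17\pmod{24}$, then $(3/p)=(6/p)=-1$. We also have $(3/19)=-1$. So, for the primes in question, Proposition \ref{main} shows that $E$ is non-split in all three cases. It then gives a non-CM rational point on $X_{\mathrm{ns}}^+(p)$.
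\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
All rational points of $X_{\mathrm{ns}}^+(p)$ are CM points for $p=17$ by \cite{BDMTV2}, and for $p=19$ and $31$ by \cite[Theorem A]{BMV}. The first statement thus follows from Theorem \ref{thm2}.

For the second, we apply Proposition \ref{main} to the same pair $(x,y)$ with each of the exponents $p$ and $q$. A prime $q\equiv 17\pmod{24}$ forces $4\mid x$, which is impossible if $p\equiv 1\pmod 3$. A prime $p\equiv 13\pmod{24}$ forces $x\equiv 2\pmod 4$, which is impossible if $q\equiv 5\pmod{12}$.
\end{proof}

We finish by explaining why Theorem \ref{thm1} stops short of $k=1$. The pairs $(x,y)=(2,1)$ and $(-18,9)$ from (\ref{ident}) satisfy $x\equiv 2\pmod 4$. After scaling to $(u^4x,u^3y)$ by a suitable unit $u$, they give primitive solutions of (\ref{maineq}) over $\Z_\ell$ for every $\ell\neq 3$. So no local argument away from $3$ can remove $F_3$ or $F_4$. At $3$, Lemma \ref{atthree} separates these curves from $E$ only by the sign $(3/p)$. We would therefore need $(3/p)=-1$. But then $p$ is inert in exactly one of $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, and one of the trivial solutions leads to $X_{\mathrm{ns}}^+(p)$. This is the reason for the hypothesis in Theorem \ref{thm2}.

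\end{document}
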